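\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\df}[1]{\textit{#1}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Utilitarian Social Choice: A Short Proof]{A Short Proof of the Characterization of Utilitarian Social Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Echenique and Valenzuela-Stookey (2024) show that a planner with a random expected utility satisfies a Pareto axiom for choice probabilities exactly when her distribution of utilities is a weighted average of the agents' distributions. Their proof rests on separation in a Banach space of charges. We give a short, elementary proof. When the lotteries on offer form a fine grid on a sphere, a choice reveals the chooser's normalized utility up to a small error. The weights that describe the planner's choices from such a menu therefore nearly describe her utilities, and any limit point of these weights describes them exactly. The argument covers all tie-breaking rules at once.
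\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

When does respect for unanimity force society to act as an average of its members? For preferences over lotteries, the classical answer is due to \citet{harsanyi}: an expected-utility planner who obeys the Pareto principle maximizes a weighted sum of individual utilities. \citet{ev}, henceforth EV, answer the same question for choices. Their agents and their planner have random expected utilities, in the sense of \citet{gp}. If the planner obeys every linear inequality on the choice probabilities from a menu that all the agents obey, then she behaves as if she drew an agent at random, with fixed probabilities, and let that agent decide. This is EV's main theorem, and the basis of their case for quantile measures of welfare.

The difficulty lies in the word ``fixed.'' The axiom concerns one menu at a time, so it only delivers weights that depend on the menu. To obtain a single vector of weights, EV argue by contraposition. They separate the planner from the agents in a space of charges, approximate the separating functional by a step function on polyhedral cones, and approximate the step function using a menu. A planner who faces ties needs a further argument.

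This note has two aims. The first is to prove the theorem directly. We keep one ingredient of EV's proof, a sequence of menus that fill out a sphere. \emph{Our observation is that any limit point of the weights at these menus is already the vector of weights we are looking for.} The infinite-dimensional separation and the theory of cones then become unnecessary. What remains is a one-line estimate and the compactness of the simplex of weights.

The second aim is to account fully for ties. Our estimate holds for every optimal lottery, so ties need no separate treatment. This also covers a class of planners that EV's argument misses. The one utility that needs attention is the constant utility, which EV set aside implicitly.

Section~\ref{sec:example} illustrates the idea. Section~\ref{sec:model} describes the model, and Section~\ref{sec:collective} states the theorem. Section~\ref{sec:zero} deals with the constant utility, and Section~\ref{sec:literature} discusses earlier work. The complete proof of the theorem is in Appendix~\ref{proof:main}.

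\section{Motivating example: three policies}\label{sec:example}

With three policies, lotteries are points in a triangle, and an expected utility preference is a direction in the plane. A random expected utility is thus a random angle. Offer a menu whose lotteries are the vertices of a regular polygon. Each decision maker picks the vertex whose direction from the center is closest to her own. Her choice probabilities are therefore a \emph{histogram} of her random angle, with one bin for each vertex.

The Pareto axiom makes the planner's histogram a weighted average of the agents' histograms. As the number of vertices grows, the bins shrink, and each histogram approaches the distribution it came from. The weights may change along the way, but a subsequence of them converges. In the limit, the planner's distribution is a weighted average of the agents' distributions. The general proof is the same, with a sphere in place of the circle.

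\section{General model}\label{sec:model}

\paragraph{Lotteries and utilities.} There are $n+1\geq 2$ policies. We record a lottery by the probabilities of the first $n$ of them, so the set of lotteries is $X\coloneqq\{x\in\R^n_+:\sum_j x_j\leq 1\}$. The last policy has utility zero. A utility is then a vector $u\in U\coloneqq\R^n$, and it gives the lottery $x$ the value $u\cdot x$. This is EV's model with the redundant last coordinate dropped.

A \df{decision problem}, or menu, is a nonempty finite set $D\subseteq X$. A \df{stochastic choice rule} $\rho$ assigns to each $D$ a probability distribution $\rho(\cdot,D)$ on $D$.\footnote{EV formally allow choices in the convex hull of $D$. Their Pareto axiom takes expectations of functions defined on $D$, however, and so presupposes that choices lie in $D$.}

\paragraph{Random expected utility.} For $x\in D$, let $N(D,x)$ be the set of utilities for which $x$ is optimal in $D$, and let $N^+(D,x)$ be the set for which it is uniquely optimal. Write $\F^*$ for the $\sigma$-algebra generated by the sets $N(D,x)$. A \df{random expected utility} (REU) is a countably additive probability measure $\pi$ on $(U,\F^*)$. It is \df{regular} if $\pi(N(D,x))=\pi(N^+(D,x))$ for every $D$ and $x\in D$.

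If $x\in D$ is interior to the convex hull of $D$, then $N(D,x)=\{0\}$ and $N^+(D,x)=\emptyset$. So $\{0\}\in\F^*$, and every regular REU gives it probability zero.

\paragraph{Ties.} A \df{tie-breaking rule} specifies, for each $D$ and $u$, a probability distribution $\tau_D(\cdot\mid u)$ on the maximizers of $u$ in $D$, measurable in $u$. We impose no consistency across menus.\footnote{Any procedure that ends with an optimal lottery generates choice probabilities of the form~\eqref{eq:choice}. Let $\tau_D$ be the distribution of the choice conditional on the set of maximizers, which is a measurable function of $u$ with finitely many values.} An REU $\pi$ and a tie-breaking rule generate the choice rule
\begin{equation}\label{eq:choice}
\rho_\pi(x,D)\coloneqq\int \tau_D(x\mid u)\diff\pi(u).
\end{equation}
The integrand lies between the indicators of $N^+(D,x)$ and $N(D,x)$. Hence a regular $\pi$ has $\rho_\pi(x,D)=\pi(N(D,x))$ under every tie-breaking rule.

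\section{Collective choice}\label{sec:collective}

Society consists of $m$ agents with regular REUs $\pi_1,\ldots,\pi_m$. The planner has an REU $\pi$, which need not be regular, and an arbitrary tie-breaking rule. By \df{weights} we mean a vector $\al\in\R^m_+$ with $\sum_i\al_i=1$. The following notions are EV's.

The planner is a \df{weighted utilitarian} if $\pi=\sum_i\al_i\pi_i$ for some weights $\al$. She is a \df{local behavioral utilitarian} if each $D$ has its own weights $\al^D$ with $\rho_\pi(\cdot,D)=\sum_i\al_i^D\rho_{\pi_i}(\cdot,D)$. She \df{respects Pareto} if, for every $D$ and every $c\in\R^D$,
\[
\sum_{x\in D}c(x)\rho_{\pi_i}(x,D)\geq 0\ \text{ for all } i
\quad\Longrightarrow\quad
\sum_{x\in D}c(x)\rho_{\pi}(x,D)\geq 0.
\]
Finally, the \df{agreement} at $D$ of a choice rule $\rho$ with an REU $\hat\pi$ is $\sum_{x\in D}\rho(x,D)\rho_{\hat\pi}(x,D)$.

\begin{theorem}[\citealp{ev}, Theorem 2]\label{thm:main}
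Let $\pi(\{0\})=0$. Whatever the planner's tie-breaking rule, these four conditions are equivalent:
\begin{enumerate}
\item The planner is a weighted utilitarian.
\item The planner is a local behavioral utilitarian.
\item The planner respects Pareto.
\item At every $D$, the agreement of any stochastic choice rule with $\pi$ lies weakly between the minimum and the maximum of its agreements with $\pi_1,\ldots,\pi_m$.
\end{enumerate}
\end{theorem}

The condition $\pi(\{0\})=0$ says that the planner is almost never indifferent among all lotteries. EV do not state it, but they set the zero utility aside when they rescale an atom of $\pi$ to unit length. Without the condition the statement is false, as Section~\ref{sec:zero} shows.

Appendix~\ref{proof:main} contains the proof, which runs as follows. Conditions (2), (3) and (4) are three ways of saying that a vector in $\R^D$ lies in the convex hull of $m$ others, and (1) plainly implies (2). To go from (2) to (1), place a sphere inside $X$ and offer a grid on it, with mesh $1/k$ in units of the radius. Maximizing $u$ on this menu means rounding $u/\norm{u}$ to a nearest grid point. Everyone's distribution of choices is therefore within $1/k$ of their distribution of normalized utilities. By (2), the planner's distribution of normalized utilities is within $2/k$ of a weighted average of the agents'. Now let $k$ grow.

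\begin{remark}\label{rem:atoms}
EV's argument for a non-regular planner starts from the assertion that she has an atom. This can fail with four or more policies. If $u$ is uniform on the unit circle in the first two coordinates, then every ray has probability zero, and yet the last two policies are always tied. Our proof covers such planners, because it derives (1) from (2) without asking whether $\pi$ is regular.
\end{remark}

\section{Why rule out total indifference?}\label{sec:zero}

A planner whose utility is always zero may choose however she likes. If she breaks ties by imitating agent~1, she satisfies (2), (3) and (4). She violates (1), since no agent puts mass on zero. So the condition in Theorem~\ref{thm:main} cannot simply be deleted.

The next result describes what happens when the condition fails. It is not used in the proof of the theorem.

\begin{proposition}\label{prop:zero}
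Let $\pi(\{0\})>0$. Then (1) fails, while (2), (3) and (4) remain equivalent to each other. Moreover:
\begin{enumerate}
\item[(a)] If the planner breaks ties uniformly at random, then (2)--(4) also fail.
\item[(b)] Conditions (2)--(4) hold under some tie-breaking rule if and only if there are weights $\al$ such that $\pi(A)\leq\sum_i\al_i\pi_i(A)$ for all $A\in\F^*$ with $0\notin A$.
\end{enumerate}
\end{proposition}

See Appendix~\ref{proof:zero} for the proof. By (a), under uniform tie-breaking the four conditions are equivalent for every $\pi$. By (b), all exceptions resemble the one above. They arise from a weighted utilitarian by moving some of her mass to zero, and letting the tie-breaking rule restore the lost choices.

\section{Literature}\label{sec:literature}

Theorem~\ref{thm:main} is due to EV, and theirs is the only earlier proof that we know of. We borrow two things from their Appendix~A.4. One is the use of finite menus that fill out a sphere, together with the fact that optimal choices from these menus converge to the normalized utility. The other is the finite-dimensional separation argument that links (2) and (3).

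The proofs differ in what the menus are used for. EV bring them in at the end, to turn a separating functional into a violation of Pareto. To get that far they need the representation of linear functionals on a space of charges from \citet{rao}, a separation theorem in that space, and the structure of the algebra generated by polyhedral cones \citep[Propositions~4 and~6]{gp}. Their test functions are indicators of cones, so they must also show that the boundaries of cones are null. That step requires regularity, and leaves the non-regular planner as a separate case. We avoid the first three tools by taking limits of weights, and the last two steps by using Lipschitz test functions.

The geometry is familiar. That a linear objective on a sphere is maximized in its own direction is the principle behind the spherical scoring rule; see \citet{gr}. Treating an REU as a Borel measure on normalized utilities is also standard; see the supplement to \citet{as}. Tie-breaking for non-regular REUs is studied in the supplement to \citet{gp}.

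Finally, the theorem is related to the result of \citet{gp} that choices identify an REU. For monotone preferences over monetary lotteries, \citet{lin} gives a short proof of that result using binary menus and the Cram\'er--Wold theorem. Identification does not by itself yield Theorem~\ref{thm:main}, since the weights in (2) vary with the menu, and we do not use it.

\begin{thebibliography}{99}

\bibitem[Ahn and Sarver(2013)]{as}
\textsc{Ahn, D.~S. and T.~Sarver} (2013): ``Preference for Flexibility and Random Choice,'' \emph{Econometrica}, 81, 341--361, and online supplement.

\bibitem[Bhaskara~Rao and Bhaskara~Rao(1983)]{rao}
\textsc{Bhaskara~Rao, K.~P.~S. and M.~Bhaskara~Rao} (1983): \emph{Theory of Charges}, Academic Press.

\bibitem[Billingsley(1999)]{billingsley}
\textsc{Billingsley, P.} (1999): \emph{Convergence of Probability Measures}, 2nd ed., Wiley.

\bibitem[Echenique and Valenzuela-Stookey(2024)]{ev}
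\textsc{Echenique, F. and Q.~Valenzuela-Stookey} (2024): ``Utilitarian Social Choice and Distributional Welfare Analysis,'' arXiv:2411.01315.

\bibitem[Gneiting and Raftery(2007)]{gr}
\textsc{Gneiting, T. and A.~E. Raftery} (2007): ``Strictly Proper Scoring Rules, Prediction, and Estimation,'' \emph{Journal of the American Statistical Association}, 102, 359--378.

\bibitem[Gul and Pesendorfer(2006)]{gp}
\textsc{Gul, F. and W.~Pesendorfer} (2006): ``Random Expected Utility,'' \emph{Econometrica}, 74, 121--146, and online supplement.

\bibitem[Harsanyi(1955)]{harsanyi}
\textsc{Harsanyi, J.~C.} (1955): ``Cardinal Welfare, Individualistic Ethics, and Interpersonal Comparisons of Utility,'' \emph{Journal of Political Economy}, 63, 309--321.

\bibitem[Lin(2026)]{lin}
\textsc{Lin, Y.-H.} (2026): ``On the (Non-)Uniqueness of Random Non-Expected Utility,'' arXiv:2607.15790.

\end{thebibliography}

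\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{proof:main}

\subsection{Preliminary definitions and notation}

Let $S$ be the unit sphere in $\R^n$, and write $\bar u\coloneqq u/\norm{u}$ for $u\neq0$. Let $L$ be the set of functions $f:S\to\R_+$ with $|f(s)-f(t)|\leq\norm{s-t}$ for all $s,t\in S$. We use the textbook fact that a finite Borel measure on $S$ is determined by the integrals of the functions in $L$.\footnote{\label{fn:lip}Indeed, if $\int f\diff\mu\leq\int f\diff\nu$ for all $f\in L$, then $\mu\leq\nu$. For a nonempty closed set $C$, the functions $\max\{0,1-j\operatorname{dist}(\cdot,C)\}$ are positive multiples of members of $L$, and they decrease to the indicator of $C$ as $j\to\infty$. So $\mu(C)\leq\nu(C)$. The measure of a Borel set is the supremum of the measures of its closed subsets \citep[Theorem~1.1]{billingsley}.}

Since $X$ has nonempty interior, we can fix $z$ and $r>0$ with $z+rS\subseteq X$. For each $k\geq1$, choose a finite set $S_k\subseteq S$ that comes within $1/k$ of every point of $S$. Define the menu $D_k\coloneqq z+rS_k$, and refer to its lottery $z+rs$ by the label $s$. For $u\neq0$, the value of this lottery is
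\[
u\cdot(z+rs)=u\cdot z+r\norm{u}\left(1-\tfrac12\norm{s-\bar u}^2\right).
\]
The optimal labels are thus the points of $S_k$ nearest to $\bar u$. In particular,
\begin{equation}\label{eq:near}
\norm{s-\bar u}\leq 1/k\quad\text{whenever $s$ is optimal in $D_k$ for $u\neq0$.}
\end{equation}

\subsection{Preliminary lemmas}

The first lemma lets us regard an REU as a measure on $S$. The second says that choices from $D_k$ approximate that measure.

\begin{lemma}\label{lem:sphere}
For any REU $\hat\pi$, the formula $\hat\pi'(B)\coloneqq\hat\pi(\{u\neq0:\bar u\in B\})$ defines a Borel measure on $S$, and $\hat\pi(A\setminus\{0\})=\hat\pi'(A\cap S)$ for all $A\in\F^*$.
\end{lemma}

\begin{proof}
Order $S_k$, and let $s_k(u)$ be the first label that is optimal for $u$. The map $s_k$ is $\F^*$-measurable, because its level sets are Boolean combinations of the sets $N(D_k,s)$. By \eqref{eq:near}, $s_k(u)\to\bar u$ for $u\neq0$. So $u\mapsto\bar u$ is measurable, and $\hat\pi'$ is well defined.

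The Borel sets that are invariant under multiplication by positive scalars form a $\sigma$-algebra. It contains every $N(D,x)$, and hence every $A\in\F^*$. So $A\cap S$ is Borel, and $A\setminus\{0\}=\{u\neq0:\bar u\in A\cap S\}$.
\end{proof}

\begin{lemma}\label{lem:estimate}
Let $\hat\pi$ be an REU with $\hat\pi(\{0\})=0$, with any tie-breaking rule. For all $f\in L$ and $k\geq1$,
\[
\Bigl|\sum_{s\in S_k}f(s)\rho_{\hat\pi}(s,D_k)-\int f\diff\hat\pi'\Bigr|\leq\frac1k.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:choice}, the difference equals
\[
\int_{u\neq0}\sum_{s\in S_k}\tau_{D_k}(s\mid u)\,[f(s)-f(\bar u)]\diff\hat\pi(u).
\]
By \eqref{eq:near}, $|f(s)-f(\bar u)|\leq1/k$ whenever $\tau_{D_k}(s\mid u)>0$.
\end{proof}

\subsection{A compactness argument}\label{sec:compact}

$(2)\Rightarrow(1)$. Let $\al^k$ be the weights that (2) provides at $D_k$. The set of weights is compact, so a subsequence of $(\al^k)$ converges to some weights $\al$. For every $f\in L$,
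\[
\sum_{s\in S_k}f(s)\rho_\pi(s,D_k)=\sum_{i=1}^m\al_i^k\sum_{s\in S_k}f(s)\rho_{\pi_i}(s,D_k).
\]
None of $\pi,\pi_1,\ldots,\pi_m$ puts mass on zero, so Lemma~\ref{lem:estimate} applies to both sides and gives
\[
\Bigl|\int f\diff\pi'-\sum_{i=1}^m\al_i^k\int f\diff\pi_i'\Bigr|\leq\frac2k.
\]
Passing to the limit along the subsequence, we get $\int f\diff\pi'=\sum_i\al_i\int f\diff\pi_i'$ for all $f\in L$. Hence $\pi'=\sum_i\al_i\pi_i'$. By Lemma~\ref{lem:sphere}, $\pi=\sum_i\al_i\pi_i$.

\subsection{Connecting the weights to the axioms}\label{sec:axioms}

$(1)\Rightarrow(2)$. A weighted average of regular REUs is regular. So $\rho_\pi(x,D)=\pi(N(D,x))=\sum_i\al_i\rho_{\pi_i}(x,D)$.

For the remaining implications, fix $D$ and regard $p\coloneqq\rho_\pi(\cdot,D)$ and $p_i\coloneqq\rho_{\pi_i}(\cdot,D)$ as probability vectors in $\R^D$. Let $\mathbf 1$ be the vector of ones.

$(2)\Rightarrow(4)$. Let $q=\rho(\cdot,D)$. The agreement $q\cdot p=\sum_i\al_i^D\,q\cdot p_i$ is an average of the agreements $q\cdot p_i$, so it lies between their minimum and their maximum.

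$(4)\Rightarrow(3)$. Given $c\in\R^D$, choose $b\in\R$ and $a>0$ so that $q=a(c+b\mathbf 1)$ is a probability vector. Applying (4) to a rule with $\rho(\cdot,D)=q$ gives $q\cdot p\geq\min_i q\cdot p_i$. Equivalently, $c\cdot p\geq\min_i c\cdot p_i$, which implies (3).

$(3)\Rightarrow(2)$. Suppose that $p$ is outside the convex hull of $p_1,\ldots,p_m$. Separation in $\R^D$ gives $c$ and $b$ with $c\cdot p<b\leq c\cdot p_i$ for all $i$. Then $c-b\mathbf 1$ violates (3). \qed

\section{Proof of Proposition~\ref{prop:zero}}\label{proof:zero}

Condition (1) fails because $\pi_i(\{0\})=0$ for all $i$. The proof in Section~\ref{sec:axioms} that (2), (3) and (4) are equivalent made no assumption on $\pi$.

(a) Let $D$ consist of two distinct lotteries and their midpoint $w$. No agent chooses $w$, since $N^+(D,w)=\emptyset$. The planner chooses it with probability at least $\pi(\{0\})/3$. So (2) fails.

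(b) Suppose that (2) holds, and take $\al^k$ and $\al$ as in Section~\ref{sec:compact}. For $f\in L$,
\[
\int f\diff\pi'\leq\sum_{s\in S_k}f(s)\rho_\pi(s,D_k)+\frac1k\leq\sum_{i=1}^m\al_i^k\int f\diff\pi_i'+\frac2k.
\]
The first inequality follows from \eqref{eq:choice} and \eqref{eq:near}, because the choices made at $u=0$ contribute a non-negative amount to the sum. The second follows from (2) and Lemma~\ref{lem:estimate}. Taking limits and using footnote~\ref{fn:lip}, we get $\pi'\leq\sum_i\al_i\pi_i'$. Lemma~\ref{lem:sphere} turns this into the stated inequality.

Conversely, suppose that the inequality holds, and let $\mu\coloneqq\sum_i\al_i\pi_i$. Then
\[
\nu(A)\coloneqq\frac{\mu(A)-\pi(A\setminus\{0\})}{\pi(\{0\})}
\]
defines a probability measure on $\F^*$. Let $\tau$ be uniform tie-breaking. Let the planner follow $\tau$ when $u\neq0$, and choose $x$ with probability $\int\tau_D(x\mid v)\diff\nu(v)$ when $u=0$. This is a tie-breaking rule, because every lottery is optimal for the zero utility. Under this rule,
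\[
\rho_\pi(x,D)=\int\tau_D(x\mid u)\diff\mu(u)=\sum_{i=1}^m\al_i\rho_{\pi_i}(x,D),
\]
so (2) holds. \qed

\end{document}
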